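\documentclass[10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{prf}{Proof}
\newtheorem{definition}[thm]{Definition}

\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\A{\mathcal{A}}
\def\F{\mathcal{F}}
\def\K{\mathcal{K}}
\def\pauli{\mathfrak{P}}
\def\dbar{\bar\partial}
\def\ed{\mathrm{d}}
\def\ddc{\mathrm{dd}^c}
\def\Lloc{L_1^{\mathrm{loc}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\let\phi=\varphi
\let\epsilon=\varepsilon
\numberwithin{equation}{section}

\title[An Aharonov--Casher theorem in even dimensions]{An Aharonov--Casher theorem for\\ magnetic fields of constant sign in\\ even-dimensional Euclidean space}
\author{Claude}
\date{Autonomous unpublished manuscript}

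\begin{document}

\begin{abstract}
We count the zero modes of the Pauli operator in $\R^{2d}$ with magnetic field $tB$, where $B=2i\partial\dbar W$ is non-negative. No decay or symmetry is assumed. Let $\F$ be the integral of $(B/2\pi)^d/d!$. The main result is that there are at least $(t-t_0)^d\F$ zero modes for $t>t_0$, where $t_0$ is explicit and depends only on the field in one ball. In particular, infinite flux gives infinitely many zero modes, and we find the sharp threshold for this. If $B$ is bounded, there are at most $(t+t_0)^d\F$ zero modes. Both bounds come from counting lattice points in a convex set. We also show that a bounded field with $\F>0$ has finitely many zero modes for all $t$ if and only if it decays quadratically in the mean.
\end{abstract}

\maketitle

\section{Introduction and main results}

In the plane, the number of zero modes of the Pauli operator is governed by the total flux of the magnetic field. If the flux is $2\pi\Phi>0$ and the field has compact support, this number is the number of integers in the open interval $(0,\Phi)$, as was found by Aharonov and Casher~\cite{ac}. For fields of constant sign no assumption on the decay is needed. The formula holds whenever the flux is finite~\cite{ev}, and infinite flux gives infinitely many zero modes~\cite{rs}.

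In $\R^{2d}$, $d\geq2$, the problem has been studied for fields that have a scalar potential $W$, under strong assumptions at infinity. Shigekawa~\cite{sh} obtained infinitely many zero modes when all eigenvalues of the field are much larger than $|z|^{-2}$. Ogurisu~\cite{og} proposed a formula for potentials that behave like $\Phi\log|z|$. Persson~\cite{pe} found an error in its proof and retained the formula as a lower bound. He also proved that fields decaying like $|z|^{-\rho}$, $\rho>2$, have no zero modes.

The natural candidate for the total flux is the integral of $B^d$. Borichev, Le and Youssfi~\cite{bly} weakened the condition of Shigekawa, and showed that a radial non-negative field has infinitely many zero modes exactly when this integral diverges. They also showed by examples that both implications fail for general non-negative fields. The semiclassical theory \cite{de2,be,mm} bounds the number of zero modes from below by this integral in the limit of infinite coupling. However, it says nothing at a fixed coupling, and on $\R^{2d}$ it gives no upper bound.

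In this paper we show that the integral of $B^d$ does govern the number of zero modes, at every coupling above an explicit threshold. The lower bound holds for all smooth non-negative fields, and the upper bound for all bounded ones. Neither the threshold nor the boundedness can be dispensed with.

Our strategy is to attach a convex set $\Delta\subset\R^d$ to the field. It replaces the interval $[0,\Phi]$ of the planar theory, and its interior lattice points produce zero modes. The model is the Okounkov body of a line bundle on a projective variety~\cite{ok,lm,kk}. The idea that such a body describes toric pieces of the geometry is due to Witt Nystr\"om~\cite{wn}, and bodies built from plurisubharmonic functions appear in~\cite{drwxz}. A related degeneration was used for Bergman spaces in~\cite{bz}. Here there is no compactification to work on, and $\Delta$ is constructed directly from the plurisubharmonic minorants of $W$. For bounded fields with finite positive flux, an algebraic structure comes out at the end of the argument.

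\subsection{The Pauli operator}\label{sec:pauli}

We identify $\R^{2d}$ with $\C^d$ by $z_j=x_{2j-1}+ix_{2j}$, write $\ed\lambda$ for the Lebesgue measure, and put $\omega=\sum_j\ed x_{2j-1}\wedge\ed x_{2j}$. The magnetic field $B$ is a smooth, real and closed form of type $(1,1)$. Thus
\begin{equation*}
B=2i\partial\dbar W=\ed a,\qquad a=i(\dbar-\partial)W,
\end{equation*}
with a smooth real function $W$. Adding the real part of an entire function to $W$ is a change of gauge. For a coupling constant $t>0$, the Pauli operator is the self-adjoint closure of
\begin{equation*}
\pauli_t=\Big(\sum_{j=1}^{2d}\gamma^j\Big(-i\frac{\partial}{\partial x_j}-ta_j\Big)\Big)^2
\end{equation*}
in $L_2(\R^{2d})\otimes\C^{2^d}$, where the $\gamma^j$ are the Dirac matrices. We write
\begin{equation*}
N(t)=\dim\ker\pauli_t .
\end{equation*}
We use the description of the kernel from~\cite{sh}, see also \cite[Section~1.3]{pe}. It is the direct sum, over $0\leq q\leq d$, of the spaces of spinors $e^{-tW}\alpha$, where $\alpha$ is a smooth $(0,q)$-form with coefficients in $L_2(\C^d;e^{-2tW}\ed\lambda)$ and $\dbar\alpha=\dbar^*\alpha=0$. The adjoint is taken in this weighted space.

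\emph{Throughout the paper $B$ is non-negative}, that is, $W$ is plurisubharmonic. Non-positive fields are covered too, since $B$ and $-B$ have the same number of zero modes. If $b_1,\ldots,b_d\geq0$ are the eigenvalues of $B$ with respect to $\omega$, the \emph{total flux} is
\begin{equation*}
\F=\frac1{d!}\int_{\C^d}\Big(\frac B{2\pi}\Big)^d=\frac1{(2\pi)^d}\int_{\C^d}b_1\cdots b_d\,\ed\lambda\in[0,\infty].
\end{equation*}
We say that $B$ \emph{carries the flux $\phi>0$ on a ball} if $B\geq b\omega$ on some ball of radius $r$ and $\phi=br^2/2$. Note that $2\pi\phi$ is the flux of $b\omega$ through a complex disc of radius $r$. Such a $\phi$ exists if and only if $\F>0$.

\subsection{The main results}

\begin{thm}\label{thm:main}
Assume that $B$ carries the flux $\phi$ on a ball.
\begin{itemize}
\item[(a)] For all $t>d/\phi$ we have $N(t)\geq(t-d/\phi)^d\,\F$.
\item[(b)] If $\F=\infty$, then $N(t)=\infty$ for all $t>(d-1)/\phi$.
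\item[(c)] If $B$ is bounded, then $N(t)\leq(t+d/\phi)^d\,\F$ for all $t>0$.
\end{itemize}
A bounded field with $\F=0$ has no zero modes for any $t$.
\end{thm}

So for every bounded field with finite flux,
\begin{equation*}
N(t)=\F t^d+O(t^{d-1})\quad\text{as }t\to\infty.
\end{equation*}
The constants $d$ in~(a) and $d-1$ in~(b) cannot be lowered, see Section~\ref{sec:ex}. For $d=1$, part~(b) is the theorem of Rozenblum and Shirokov for smooth fields. For non-negative fields it also contains the result of Shigekawa, whose condition gives $\F=\infty$ and allows arbitrarily large $\phi$.

Parts (a) and (c) come from the following more precise statement.

\begin{thm}\label{thm:lattice}
Assume that $\F>0$. There is a closed convex set $\Delta\subset[0,\infty)^d$, independent of $t$, such that $\vol\Delta\geq\F$ and
\begin{equation}\label{eq:lower}
N(t)\geq\#\big(\Z^d\cap\inte(t\Delta)\big)\quad\text{for all }t>0.
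\end{equation}
If $B$ is bounded, then $\vol\Delta=\F$ and
\begin{equation}\label{eq:upper}
N(t)\leq\#\big(\Z^d\cap t\Delta\big)\quad\text{for all }t>0.
\end{equation}
\end{thm}

For a bounded field with finite flux in the plane, $\Delta=[0,\F]$, and the right-hand side of~\eqref{eq:lower} is the Aharonov--Casher number. For the radial fields of Section~\ref{sec:ex}, $\Delta$ is a simplex, and it is the number in Ogurisu's formula.

The last result shows that quadratic decay, the borderline in \cite{sh,og,pe}, is the true dividing line once it is understood in the mean.

\begin{thm}\label{thm:decay}
Assume that $B$ is bounded and $\F>0$. The following are equivalent.
\begin{itemize}
\item[(i)] $N(t)<\infty$ for all $t>0$.
\item[(ii)] $\F<\infty$.
\item[(iii)] $\int_{|z|<R}|B|\,\ed\lambda=O(R^{2d-2})$ as $R\to\infty$.
\item[(iv)] The potential can be chosen so that $W(z)\leq C\log(2+|z|)$.
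\end{itemize}
In the gauge of \emph{(iv)}, every zero mode is a polynomial in $z$ times $e^{-tW}$.
\end{thm}

We do not treat fields that change sign or are not of type $(1,1)$, and we do not determine the exact position of $N(t)$ between the two lattice point counts.

The proofs are organized as follows. Section~\ref{sec:prel} contains preparations. The lower bounds are proved in Sections~\ref{sec:lower} and~\ref{sec:infinite}, the upper bounds in Section~\ref{sec:bounded}, and Theorem~\ref{thm:decay} in Section~\ref{sec:decay}.

\subsection{Tools from complex analysis}\label{sec:tools}

We abbreviate plurisubharmonic to psh, and psh functions are never identically $-\infty$. We put $\ddc=\frac i\pi\partial\dbar$, so that $B/2\pi=\ddc W$. The Lelong number of a psh function $u$ at $p$ is the largest $\mu$ such that $u\leq\mu\log|z-p|+O(1)$ near $p$. The following results will be used.

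\smallskip
(T1) \emph{The $L_2$ estimate} \cite{ho,de1}. Let $\psi$ be psh in $\C^d$, and assume that $2i\partial\dbar\psi\geq\Theta$ in an open set $U$, where $\Theta$ is a smooth positive $(1,1)$-form in $U$. If $g\in C_0^\infty(U)$ and the right-hand side below is finite, then there is a smooth function $v$ in $\C^d$ with $\dbar v=\dbar g$ and
\begin{equation*}
\int|v|^2e^{-2\psi}\ed\lambda\leq\int|\dbar g|_\Theta^2\,e^{-2\psi}\ed\lambda .
\end{equation*}
Here $|\cdot|_\Theta$ is the length in the metric $\Theta$. Note that $g-v$ is entire.

(T2) \emph{Compactness and Hartogs' lemma} \cite[Section~3.2]{ho2}. Let $u_k$ be psh in $\C^d$ and locally uniformly bounded above. Then either $u_k\to-\infty$ locally uniformly, or a subsequence converges in $\Lloc$ to a psh function. If $u_k\to u$ in $\Lloc$, with $u$ psh, then $\limsup_k\sup_Eu_k\leq\sup_Eu$ for compact sets $E$.

(T3) \emph{Integrability} \cite{sk,dk}. If $u$ is psh with Lelong number less than $1$ at $p$, then $e^{-2u}$ is integrable near $p$. If psh functions $u_k$ converge in $\Lloc$ to a locally bounded psh function $u$, then $e^{-2u_k}\to e^{-2u}$ in $\Lloc$.

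\smallskip
We also use an elementary fact. If $v$ is holomorphic and $|v|^2|z-p|^{-2\kappa}$ is integrable near $p$, then $v$ vanishes at $p$ to an order greater than $\kappa-d$.

\section{Zero modes and plurisubharmonic minorants}\label{sec:prel}

Let $\A_t$ be the Hilbert space of entire functions $f$ with
\begin{equation*}
\|f\|_t^2=\int_{\C^d}|f|^2e^{-2tW}\ed\lambda<\infty .
\end{equation*}

\begin{lemma}\label{lem:functions}
We have $\ker\pauli_t=e^{-tW}\A_t$. In particular $N(t)=\dim\A_t$.
\end{lemma}

\begin{prf}
We must show that a $(0,q)$-form $\alpha=\sum\alpha_J\ed\bar z^J$ as in Section~\ref{sec:pauli} vanishes if $q\geq1$. Let $\chi_R(z)=\chi(z/R)$, where $\chi=1$ for $|z|\leq1$ and $\chi=0$ for $|z|\geq2$. Since $W$ is psh, the Morrey--Kohn--H\"ormander identity~\cite{ho} gives
\begin{equation*}
\sum_{J,j}\Big\|\frac{\partial(\chi_R\alpha_J)}{\partial\bar z_j}\Big\|_t^2\leq\|\dbar(\chi_R\alpha)\|_t^2+\|\dbar^*(\chi_R\alpha)\|_t^2\leq CR^{-2}\|\alpha\|_t^2 .
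\end{equation*}
Hence all $\alpha_J$ are entire. Let $\beta$ be $1/q$ times the contraction of $\alpha$ with $\sum\bar z_j\,\partial/\partial\bar z_j$. Then $\dbar\beta=\alpha$ and $|\beta|\leq|z||\alpha|$. We finish with the cut-off argument of~\cite{pe}:
\begin{equation*}
0=\langle\dbar^*\alpha,\chi_R\beta\rangle_t=\int\chi_R|\alpha|^2e^{-2tW}\ed\lambda+O\Big(\int_{|z|>R}|\alpha|^2e^{-2tW}\ed\lambda\Big).
\end{equation*}
Letting $R\to\infty$ we get $\alpha=0$.\qed
\end{prf}

\begin{lemma}\label{lem:pole}
Assume that $B\geq b\omega$ for $|z-q|<r$, and let $0<\gamma<br^2/2$. There is a psh function $V\leq W$ such that $V-\gamma\log|z-q|$ is continuous in $\C^d$, and is smooth and strictly psh near $q$.

Moreover, given $m$, for all large $t$ every polynomial of degree at most $m$ is the Taylor polynomial of order $m$ at $q$ of a function in $\A_t$.
\end{lemma}

\begin{prf}
Put $V=W$ outside the ball, and in the ball put
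\begin{equation*}
V=W+\gamma\log\frac{|z-q|}r+\frac\gamma2\Big(1-\frac{|z-q|^2}{r^2}\Big).
\end{equation*}
The added term is non-positive and vanishes on the sphere together with its gradient. The function $W-\gamma|z-q|^2/(2r^2)$ is strictly psh in the ball, because $\gamma/(2r^2)<b/4$. So $V$ has the stated properties.

Let $P$ be a polynomial and $t\gamma\geq m+d$. Apply (T1) with $\psi=tV$ and $g=\chi P$, where $\chi$ has small support and equals $1$ near $q$. The solution $v$ vanishes at $q$ to an order greater than $m$, and $g-v\in\A_t$.\qed
\end{prf}

The next Lemma turns flux into psh minorants of $W$. The first half of its proof is the standard construction of peak functions, compare~\cite{be,mm}.

\begin{lemma}\label{lem:minorant}
Let $\A_s'\subset\A_s$, $s=1,2,\ldots$, be closed subspaces such that
\begin{equation*}
\limsup_{s\to\infty}s^{-d}\codim\A_s'<\F .
\end{equation*}
Then there are a psh function $u\leq W$ and functions $f_s\in\A'_s$ such that, along a subsequence, $s^{-1}\log|f_s|\to u$ in $\Lloc$.
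\end{lemma}

\begin{prf}
Let $K_s(p)=\sup\{|f(p)|^2e^{-2sW(p)}:f\in\A_s,\ \|f\|_s\leq1\}$, and define $K_s'$ in the same way from $\A'_s$. We claim that
\begin{equation}\label{eq:peak}
\liminf_{s\to\infty}s^{-d}K_s(p)\geq(2\pi)^{-d}b_1(p)\cdots b_d(p).
\end{equation}
We may assume that all $b_j(p)>0$. In suitable unitary coordinates centered at $p$,
\begin{equation*}
W=\re h+\tfrac14\sum b_j(p)|z_j|^2+O(|z|^3),
\end{equation*}
with a holomorphic polynomial $h$. Let $g=\chi e^{sh}$, where $\chi$ has small support and equals $1$ near $0$. Then
\begin{equation*}
\|g\|_s^2=(1+o(1))\prod_j\frac{2\pi}{sb_j(p)},\qquad\|\dbar g\|_s=O(e^{-cs}),
\end{equation*}
with $c>0$. By (T1) we can solve $\dbar v=\dbar g$ with $\|v\|_s=O(e^{-cs})$. The mean value inequality for $ve^{-sh}$ in the ball $|z|<s^{-1/2}$ shows that $v(0)e^{-sW(0)}\to0$. Testing with $g-v$ gives~\eqref{eq:peak}.

Expansion in an orthonormal basis shows that $K_s-K_s'\geq0$ has integral $\codim\A_s'$. By~\eqref{eq:peak} and Fatou's lemma there is therefore a closed ball $E$ with $\int_EK_s'\,\ed\lambda\to\infty$. So for large $s$ there are $f_s\in\A_s'$ with $\|f_s\|_s=1$ and $\sup_E|f_s|e^{-sW}\geq1$. On the other hand, the mean value inequality gives, for each $\epsilon>0$,
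\begin{equation*}
s^{-1}\log|f_s(z)|\leq\sup_{|z'-z|<\epsilon}W(z')+C_\epsilon/s .
\end{equation*}
By (T2) a subsequence converges to a psh function $u$, and $u\leq W$.\qed
\end{prf}

\section{The lower bound}\label{sec:lower}

In this section $B$ carries the flux $\phi$ on a ball, which we take to be centered at the origin. Fix positive numbers $w_1,\ldots,w_d$ that are linearly independent over $\mathbb Q$, and put
\begin{equation*}
\phi_w=\phi\,\frac{\min w_j}{\max w_j},\qquad\Sigma=\Big\{x\in[0,\infty)^d:\sum x_j\leq1\Big\}.
\end{equation*}
We zoom in on the origin by means of the maps
\begin{equation*}
\pi_k(\zeta)=\big(e^{\zeta_1-kw_1},\ldots,e^{\zeta_d-kw_d}\big),\qquad\zeta=y+i\theta\in\C^d,\quad k=1,2,\ldots
\end{equation*}
To select subsequences consistently, we fix a free ultrafilter on the positive integers and take limits in $k$ along it. Then every sequence in a compact metric space has a limit, and this limit is also the limit of an ordinary subsequence.

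\begin{definition}
A convex function $h:\R^d\to\R$ is \emph{admissible} if there are psh functions $u_k$ in $\C^d$ and constants $C_k$ such that $u_k\leq W+C_k$ and $u_k\circ\pi_k\to h(y)$ in $\Lloc$. The set $\Delta$ is the closure of the set of all $x\in\R^d$ for which $h(y)-\langle x,y\rangle$ is bounded below for some admissible $h$.
\end{definition}

The maximum of two admissible functions is admissible, so $\Delta$ is convex. The mean value of $u_k$ over a torus $\{|z_j|=r_j\}$ is non-decreasing in each $r_j$. Hence admissible functions are non-decreasing in each variable, and $\Delta\subset[0,\infty)^d$.

\begin{lemma}\label{lem:local}
Let $\rho$ be a smooth convex function on $\R^d$ whose gradient takes values in $\gamma'\Sigma$, where $0<\gamma'<\phi_w$. There are psh functions $V_k\leq W+C_k$ such that, for each $L$ and all large $k$,
\begin{equation*}
V_k\circ\pi_k=\rho(y)\quad\text{for }|y|\leq L.
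\end{equation*}
In particular $\rho$ is admissible, and $\Delta\supset\phi_w\Sigma$.
\end{lemma}

\begin{prf}
Choose $\gamma<\phi$ and $\kappa$ with $\gamma'\max w_j<\kappa<\gamma\min w_j$. Take $V$ from Lemma~\ref{lem:pole}, with $q=0$. Since $\rho$ is convex and non-decreasing in each variable,
\begin{equation*}
\rho_k(z)=\rho(\log|z_1|+kw_1,\ldots,\log|z_d|+kw_d)
\end{equation*}
extends to a psh function in $\C^d$, and $\rho_k\leq C+k\gamma'\max w_j$ for $|z|\leq2$. So for large $k$ we have $\rho_k<V+\kappa k$ when $1\leq|z|\leq2$. We can then define a psh function by
\begin{equation*}
V_k=\max(\rho_k,V+\kappa k)\ \text{ for }|z|<2,\qquad V_k=V+\kappa k\ \text{ for }|z|\geq2 .
\end{equation*}
For $|y|\leq L$ we have $V\circ\pi_k+\kappa k\leq C_L+k(\kappa-\gamma\min w_j)$, which tends to $-\infty$. This proves the first claim. The inclusion follows by taking $\rho$ linear.\qed
\end{prf}

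\begin{lemma}\label{lem:lattice}
The inequality~\eqref{eq:lower} holds.
\end{lemma}

\begin{prf}
Let $S$ be a finite subset of $\Z^d\cap\inte(t\Delta)$. We construct $\#S$ linearly independent functions in $\A_t$.

The set $S/t$ lies in the interior of the convex hull of finitely many points $x$ as in the definition of $\Delta$. Taking the maximum of the corresponding functions, we get an admissible $h$ and a $\delta_0>0$ with
\begin{equation*}
th(y)\geq\langle n,y\rangle+\delta_0|y|-C\quad\text{for all }n\in S.
\end{equation*}
Let $u_k$ be psh functions associated with $h$. Let $x_0$ be an interior point of $\phi_w\Sigma$, and let $\rho(y)=\langle x_0,y\rangle+\eta(1+|y|^2)^{1/2}$, with $\eta>0$ so small that Lemma~\ref{lem:local} applies. The Hessian of $\rho$ is at least $\eta(1+|y|^2)^{-3/2}$. For a small fixed $\epsilon>0$, the function $H=t(1-\epsilon)h+t\epsilon\rho$ satisfies
\begin{equation}\label{eq:H}
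H(y)\geq\langle n,y\rangle+\delta|y|-C\quad\text{for all }n\in S,
\end{equation}
with some $\delta>0$. Put $\psi_k=t(1-\epsilon)u_k+t\epsilon V_k$. Then $\psi_k\leq tW+C_k'$. Along an ordinary subsequence $\psi_k\circ\pi_k\to H$ in $\Lloc$, and by (T3),
\begin{equation}\label{eq:conv}
e^{-2\psi_k\circ\pi_k}\to e^{-2H}\quad\text{in }\Lloc .
\end{equation}

Let $\chi\in C_0^\infty(\R^d)$ be real, with $\chi=1$ for $|y|\leq1$ and $\chi=0$ for $|y|\geq2$. For $L\geq1$ and $n\in S$ put
\begin{equation*}
g_n(z)=\chi(y/L)\,\frac{e^{\langle n,\zeta\rangle}}{z_1\cdots z_d},\qquad z=\pi_k(\zeta).
\end{equation*}
This is a well-defined smooth function with compact support in $(\C\setminus\{0\})^d$, because $n\in\Z^d$. We have $\ed\lambda(z)=|z_1\cdots z_d|^2\,\ed y\,\ed\theta$ with $\theta\in[0,2\pi)^d$. By~\eqref{eq:conv}, the Gram matrix of the $g_n$ in $L_2(\C^d;e^{-2\psi_k}\ed\lambda)$ therefore tends, as $k\to\infty$, to the diagonal matrix with entries
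\begin{equation*}
(2\pi)^d\int\chi(y/L)^2e^{2\langle n,y\rangle-2H(y)}\,\ed y\geq c_0>0,
\end{equation*}
where $c_0$ does not depend on $L$.

For large $k$ we have $V_k\circ\pi_k=\rho$ on $\{|y|<3L\}$. On the image of this set,
\begin{equation*}
2i\partial\dbar\psi_k\geq\Theta:=cL^{-3}\sum_j i\,\ed\zeta_j\wedge\ed\bar\zeta_j,
\end{equation*}
with $c>0$ independent of $k$ and $L$. The form $\dbar\big(\chi(y/L)\big)$ is supported in $L\leq|y|\leq2L$, and its squared length in the metric $\Theta$ is at most $CL$. By (T1), \eqref{eq:H} and~\eqref{eq:conv} there are solutions of $\dbar v_n=\dbar g_n$ with
\begin{equation*}
\limsup_{k\to\infty}\int|v_n|^2e^{-2\psi_k}\ed\lambda\leq CL\int_{|y|\geq L}e^{-2\delta|y|}\,\ed y .
\end{equation*}
The right-hand side tends to $0$ as $L\to\infty$. If we choose first $L$ and then $k$ large, the entire functions $g_n-v_n$, $n\in S$, are linearly independent. They belong to $\A_t$, since $\psi_k\leq tW+C_k'$.\qed
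\end{prf}

To estimate the volume of $\Delta$ we need a supply of admissible functions. For $u$ psh in $\C^d$, let $m_u(y)$ be the maximum of $u$ on the polydisc $\{|z_j|\leq e^{y_j}\}$. It is attained on the torus $\{|z_j|=e^{y_j}\}$. The function $m_u$ is finite, convex and non-decreasing in each variable.

\begin{lemma}\label{lem:tangent}
Let $u\leq W$ be psh. The functions $h_k(y)=m_u(y-kw)-m_u(-kw)$ converge locally uniformly to an admissible function $h$.
\end{lemma}

\begin{prf}
The function $\tau\mapsto m_u(\tau w)$ is convex and non-decreasing, so its slope has a finite limit $\kappa\geq0$ as $\tau\to-\infty$. Hence $h_k(\tau w)\to\kappa\tau$ for all $\tau\in\R$. By monotonicity the convex functions $h_k$ are locally uniformly bounded. So they converge locally uniformly to a convex function $h$, and
\begin{equation*}
h(y)\leq\kappa\max_j(y_j/w_j).
\end{equation*}

Put $\tilde u_k=u\circ\pi_k-m_u(-kw)$. The maximum of $\tilde u_k(y+i\theta)$ over $\theta\in[0,2\pi]^d$ is $h_k(y)$. By (T2), $\tilde u_k$ converges in $\Lloc$ to a psh function $\tilde u\leq h(y)$. For fixed $\zeta$, the function
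\begin{equation*}
\C\ni\tau\mapsto\tilde u(\zeta+\tau w)-\kappa\re\tau
\end{equation*}
is bounded above, and is subharmonic or identically $-\infty$. It is therefore constant. Thus $\tilde u$ is invariant under translations by $i\R w+2\pi i\Z^d$. This group is dense in $i\R^d$ by Kronecker's theorem. Since $\tilde u$ is upper semicontinuous, it depends only on $y$. Hartogs' lemma on $\{y\}+i[0,2\pi]^d$ now gives $h\leq\tilde u$. So $\tilde u=h$, and $h$ is admissible.\qed
\end{prf}

\begin{lemma}\label{lem:volume}
We have $\vol\Delta\geq\F$.
\end{lemma}

\begin{prf}
Assume that $\vol\Delta<\F$. A convex set with finite volume and non-empty interior is bounded. So there is a bounded open convex set $\Delta'\supset\Delta$ with $\vol\Delta'<\F$. Let $\A_s'$ consist of those $f=\sum c_\alpha z^\alpha\in\A_s$ for which $c_\alpha=0$ whenever $\alpha\in s\Delta'$. Its codimension is at most $(\vol\Delta'+o(1))s^d$. Take $f_s$ and $u$ from Lemma~\ref{lem:minorant}, and put $u_s=s^{-1}\log|f_s|$.

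We have $m_{u_s}\to m_u$ pointwise. Indeed, the upper limit is controlled by Hartogs' lemma, and the lower limit by the convergence in $\Lloc$ and the continuity of $m_u$. Let $c_{s,\alpha}$ be the Taylor coefficients of $f_s$, and put
\begin{equation*}
\mu_s(y)=s^{-1}\max_\alpha\big(\log|c_{s,\alpha}|+\langle\alpha,y\rangle\big).
\end{equation*}
By Cauchy's inequalities and summation of a geometric series, for every $\eta>0$,
\begin{equation*}
\mu_s(y)\leq m_{u_s}(y)\leq\mu_s\big(y+(\eta,\ldots,\eta)\big)+C_\eta/s .
\end{equation*}
Hence the convex functions $\mu_s$ converge to $m_u$ pointwise, and so locally uniformly.

At every point, $\mu_s$ has a subgradient $\alpha/s$ in the closed set $\R^d\setminus\Delta'$. This property is preserved under locally uniform limits of convex functions. So it holds for $m_u$, then for the functions $h_k$ of Lemma~\ref{lem:tangent}, and finally for their limit $h$. But $h$ is admissible, so all its subgradients belong to $\Delta\subset\Delta'$. This is a contradiction.\qed
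\end{prf}

\begin{prf}[of Theorem~\ref{thm:main}(a) and the first part of Theorem~\ref{thm:lattice}]
The first part of Theorem~\ref{thm:lattice} is given by Lemmata~\ref{lem:lattice} and~\ref{lem:volume}. By Lemma~\ref{lem:local},
\begin{equation}\label{eq:cube}
[0,1]^d\subset d\,\Sigma\subset(d/\phi_w)\Delta .
\end{equation}
Let $t>d/\phi_w$, and let $x$ be an interior point of $(t-d/\phi_w)\Delta$. Rounding its coordinates upwards gives a point $n\in\Z^d$, and $n\in\inte(t\Delta)$ by~\eqref{eq:cube} and convexity. So the cubes $n-[0,1]^d$, $n\in\Z^d\cap\inte(t\Delta)$, cover the interior of $(t-d/\phi_w)\Delta$. Hence
\begin{equation}\label{eq:lowvol}
N(t)\geq(t-d/\phi_w)^d\vol\Delta\geq(t-d/\phi_w)^d\,\F .
\end{equation}
It remains to let $w\to(1,\ldots,1)$.\qed
\end{prf}

\section{Fields with infinite flux}\label{sec:infinite}

Part (a) gives infinitely many zero modes for $t>d/\phi$ when $\F=\infty$. To reach the sharp threshold, we use that poles are then almost free of cost.

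\begin{lemma}\label{lem:lelong}
Assume that $\F=\infty$. For every $p\in\C^d$ and $M>0$ there is a psh function $u\leq W$ with Lelong number at least $M$ at $p$.
\end{lemma}

\begin{prf}
Apply Lemma~\ref{lem:minorant} to the subspaces of functions that vanish at $p$ to order at least $Ms$. Their codimension is $O(s^d)$. The functions $s^{-1}\log|f_s|$ are locally uniformly bounded above. By the Schwarz lemma they are at most $M\log|z-p|+C$ for $|z-p|<1$, with $C$ independent of $s$. The same then holds for $u$.\qed
\end{prf}

\begin{prf}[of Theorem~\ref{thm:main}(b)]
Let $t\phi>d-1$. Choose $\epsilon>0$, $0<\gamma<\phi$ and $0<\mu<1$ such that
\begin{equation*}
(t-2\epsilon)\gamma+\mu\geq d .
\end{equation*}
Fix a point $p$, let $M>0$, and take $u_1$ from Lemma~\ref{lem:lelong}. Choose $q\neq p$ with $u_1(q)>-\infty$, so close to the center of the given ball that Lemma~\ref{lem:pole} applies at $q$ with this $\gamma$. Let $V$ be the resulting function. By Lemma~\ref{lem:lelong} again, there is a psh function $u_2\leq W$ whose Lelong number $\ell$ at $q$ is at least $\mu/\epsilon$. Put $c=\mu/\ell\leq\epsilon$ and
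\begin{equation*}
\psi=(t-2\epsilon)V+\epsilon u_1+cu_2+(\epsilon-c)W\leq tW .
\end{equation*}

The function $\psi$ is psh, and strictly so near $q$. The Lelong number of $\epsilon u_1+cu_2$ at $q$ is $\mu<1$. By (T3), $e^{-2\psi}$ is locally integrable in a punctured neighborhood of $q$. Let $g$ be a cut-off function that equals $1$ near $q$ and has small support, not containing $p$. Take $v$ from (T1). Then $f=g-v$ belongs to $\A_t$.

Near $q$ we have $\psi\leq d\log|z-q|+C$. So $v(q)=0$ and $f(q)=1$. Near $p$ we have $f=-v$ and $\psi\leq\epsilon M\log|z-p|+C$. So $f$ vanishes at $p$ to an order greater than $\epsilon M-d$. Since $M$ is arbitrary, $\A_t$ contains non-zero functions that vanish at $p$ to arbitrarily high order. Hence $\dim\A_t=\infty$.\qed
\end{prf}

\section{Bounded magnetic fields}\label{sec:bounded}

In this section and the next, $B$ is bounded. This enters only through the following Lemma. Its first estimate is well known, see for example~\cite{li}.

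\begin{lemma}\label{lem:bounded}
If $f\in\A_t$, then $|f|e^{-tW}\to0$ as $|z|\to\infty$. Consequently $\A_s\cdot\A_t\subset\A_{s+t}$. Moreover, if $f,g\in\A_t$, then
\begin{equation*}
g\frac{\partial f}{\partial z_j}-f\frac{\partial g}{\partial z_j}\in\A_{2t},\qquad j=1,\ldots,d.
\end{equation*}
\end{lemma}

\begin{prf}
Let $D$ be the unit ball centered at $p$. The constants below do not depend on $p$. The homotopy formula gives a real one-form $\sigma$ near $\bar D$ with $\ed\sigma=B$ and $|\sigma|\leq C$ in $D$. Its $(0,1)$-part is $\dbar$-closed, since $B$ has type $(1,1)$. By the uniform estimate for $\dbar$ in the ball~\cite{he}, this part equals $\dbar v$ with $|v|\leq C$ in $D$. Then $B=2i\partial\dbar\im v$. So there is a holomorphic function $h$ in $D$ with $|W-\re h|\leq C$.

Put $M_f(p)^2=\int_D|f|^2e^{-2tW}\ed\lambda$. Cauchy's estimates show that $fe^{-th}$ and its gradient are at most $C_tM_f(p)$ at $p$. Multiplying both $f$ and $g$ by $e^{-th}$ multiplies the Wronskian by $e^{-2th}$. Hence
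\begin{equation*}
|f|e^{-tW}\leq C_tM_f,\qquad\Big|g\frac{\partial f}{\partial z_j}-f\frac{\partial g}{\partial z_j}\Big|e^{-2tW}\leq C_tM_fM_g .
\end{equation*}
The function $M_f$ is bounded, square integrable and tends to $0$ at infinity, and all claims follow.\qed
\end{prf}

The next Lemma is a form of the comparison principle of Taylor~\cite{ta}.

\begin{lemma}\label{lem:compare}
Let $v$ be psh in $\C^d$ and smooth in an open set $U$. If $v-W\to-\infty$ as $|z|\to\infty$, then $\int_U(\ddc v)^d\leq d!\,\F$.
\end{lemma}

\begin{prf}
Let $E\subset U$ be compact. For large $c$, the psh function $\tilde v=\max(v,W-c)$ equals $v$ near $E$, and equals $W-c$ outside a compact set. Let $\tilde v_\epsilon$ and $W_\epsilon$ be standard mollifications. By Stokes' theorem, for large $R$,
\begin{equation*}
\int_E(\ddc\tilde v_\epsilon)^d\leq\int_{|z|<R}(\ddc\tilde v_\epsilon)^d=\int_{|z|<R}(\ddc W_\epsilon)^d .
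\end{equation*}
Now let $\epsilon\to0$.\qed
\end{prf}

\begin{prf}[of the remaining parts of Theorems~\ref{thm:main} and~\ref{thm:lattice}]
Assume first that some $\A_t$ contains a function $f\neq0$. By Lemma~\ref{lem:bounded}, $t^{-1}\log|f|-W\to-\infty$ at infinity. So for small $\epsilon>0$, the function $t^{-1}\log|f|-W+\epsilon|z|^2$ has a finite local maximum. At that point $f\neq0$, and the second derivative test gives $B\geq4\epsilon\omega$. Thus $\F>0$. This proves the last statement of Theorem~\ref{thm:main}.

Now let $\F>0$, and use the notation of Section~\ref{sec:lower}. For an entire function $f=\sum c_\alpha z^\alpha\neq0$, let $\nu(f)$ be the exponent with $c_\alpha\neq0$ that minimizes $\langle w,\alpha\rangle$. It is unique, by the choice of $w$, and
\begin{equation}\label{eq:lead}
c_{\nu(f)}^{-1}\,e^{k\langle w,\nu(f)\rangle}\,f\circ\pi_k\to e^{\langle\nu(f),\zeta\rangle}\quad\text{locally uniformly.}
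\end{equation}
If $f\in\A_t$, then $t^{-1}\log|f|\leq W+C$ by Lemma~\ref{lem:bounded}. So $\langle\nu(f),y\rangle/t$ is admissible. Let $\Delta_0$ be the closed convex hull of all points $\nu(f)/t$, where $t>0$ and $0\neq f\in\A_t$. We have just seen that $\Delta_0\subset\Delta$. By Gaussian elimination, $\nu$ takes exactly $m$ values on the non-zero elements of a space of dimension $m$. Therefore
\begin{equation}\label{eq:upper0}
N(t)\leq\#(\Z^d\cap t\Delta_0)\leq\#(\Z^d\cap t\Delta),
\end{equation}
which is~\eqref{eq:upper}.

Next we show that $\vol\Delta_0\leq\F$. Take finitely many non-zero $f_i\in\A_{t_i}$, and let $Q$ be the convex hull of the points $x_i=\nu(f_i)/t_i$. We may assume that $Q$ has interior points. Let $f_{i,k}$ be the constant multiple of $f_i$ that appears in~\eqref{eq:lead}, and put
\begin{equation*}
v_k=\tfrac12\log\sum_i|f_{i,k}|^{2/t_i},\qquad h(y)=\tfrac12\log\sum_ie^{2\langle x_i,y\rangle}.
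\end{equation*}
Each $v_k$ satisfies the assumptions of Lemma~\ref{lem:compare}, with $U$ the set where no $f_i$ vanishes. By~\eqref{eq:lead}, $v_k\circ\pi_k\to h(y)$ on compact sets, with all derivatives. The gradient of $h$ is a diffeomorphism of $\R^d$ onto the interior of $Q$. Hence
\begin{equation*}
d!\,\F\geq\int_{\R^d+i[0,2\pi)^d}(\ddc h)^d=d!\int_{\R^d}\det h''\,\ed y=d!\vol Q .
\end{equation*}
Taking the supremum over $Q$ gives $\vol\Delta_0\leq\F$.

If $\F=\infty$, then $\vol\Delta=\F$ by Lemma~\ref{lem:volume}, and (c) is trivial. Let $\F<\infty$. By Lemma~\ref{lem:pole}, for large $t$ the values of $\nu$ on $\A_t$ include $0$ and the $d$ unit vectors. So $\Delta_0$ has interior points, and it is bounded since its volume is finite. Now \eqref{eq:lowvol} and~\eqref{eq:upper0} give
\begin{equation*}
\F\leq\vol\Delta\leq\limsup_{t\to\infty}t^{-d}N(t)\leq\vol\Delta_0\leq\F .
\end{equation*}
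This completes the proof of Theorem~\ref{thm:lattice}. Finally, by~\eqref{eq:cube},
\begin{equation*}
N(t)\leq\#(\Z^d\cap t\Delta)\leq\vol\big(t\Delta+[0,1]^d\big)\leq(t+d/\phi_w)^d\,\F .
\end{equation*}
Letting $w\to(1,\ldots,1)$ we obtain Theorem~\ref{thm:main}(c).\qed
\end{prf}

\section{Proof of Theorem~\ref{thm:decay}}\label{sec:decay}

The main point is the implication from (ii) to (iii). We obtain it by showing that the coordinate functions are quotients of zero modes. In the next two Lemmata we assume that $0<\F<\infty$, and that $B>0$ at the origin. Let
\begin{equation*}
\K=\{f/g:\ f,g\in\A_m\text{ for some integer }m\geq1,\ g\neq0\}.
\end{equation*}
By Lemma~\ref{lem:bounded}, $\K$ is a field of meromorphic functions which is closed under the derivatives $\partial/\partial z_j$. Finitely many elements of $\K$ can always be written with a common denominator. By Lemma~\ref{lem:pole} there are $m_0$ and $f_0,\ldots,f_d\in\A_{m_0}$ such that the quotients $\xi_j=f_j/f_0$ are local coordinates at the origin. In particular they are algebraically independent.

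\begin{lemma}\label{lem:siegel}
The field $\K$ is a finite extension of $\C(\xi_1,\ldots,\xi_d)$.
\end{lemma}

\begin{prf}
We use the counting argument of Siegel~\cite{si}. Let $g_1/g,\ldots,g_n/g$, with $g,g_l\in\A_m$, be linearly independent over $\C(\xi)$. Then the functions
\begin{equation*}
g_l\,f_0^{k-|\alpha|}f_1^{\alpha_1}\cdots f_d^{\alpha_d},\qquad1\leq l\leq n,\quad|\alpha|\leq k,
\end{equation*}
are linearly independent elements of $\A_{m+km_0}$. By Theorem~\ref{thm:main}(c),
\begin{equation*}
n\binom{k+d}d\leq(m+km_0+d/\phi)^d\,\F .
\end{equation*}
Letting $k\to\infty$ gives $n\leq d!\,m_0^d\,\F$.\qed
\end{prf}

\begin{lemma}\label{lem:coordinates}
The coordinate functions $z_1,\ldots,z_d$ belong to $\K$.
\end{lemma}

\begin{prf}
By Lemma~\ref{lem:siegel}, $\K$ is the function field of a smooth projective variety $\bar X$ of dimension $d$. The matrix $J=(\partial\xi_i/\partial z_j)$ and its inverse have entries in $\K$. Choose an affine Zariski open set $X\subset\bar X$ on which the $\xi_i$ and the entries of $J$ and $J^{-1}$ are regular. Generators of the coordinate ring of $X$ are meromorphic functions in $\C^d$. They define a holomorphic map $G$ from the complement of a hypersurface in $\C^d$ to $X$. The regular one-forms
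\begin{equation*}
\eta_j=\sum_i(J^{-1})_{ji}\,\ed\xi_i
\end{equation*}
on $X$ satisfy $G^*\eta_j=\ed z_j$. So $G$ is locally biholomorphic, and the $\eta_j$ are closed.

A local inverse of $G$ is a primitive of $(\eta_1,\ldots,\eta_d)$. It therefore continues to a holomorphic map $Z:\tilde X\to\C^d$, where $\varpi:\tilde X\to X$ is the universal covering. The identities
\begin{equation}\label{eq:ident}
f_j\circ Z=(\xi_j\circ\varpi)\cdot(f_0\circ Z),\qquad j=1,\ldots,d,
\end{equation}
in which $\xi_j$ is regarded as a function on $X$, hold on an open set. So they hold on all of $\tilde X$.

A deck transformation changes $Z$ to $Z+c$ for some $c\in\C^d$. The image of $Z$ has interior points, so \eqref{eq:ident} shows that the meromorphic functions $f_j/f_0$ have the period $c$. If $c\neq0$, the density of $\big(\ddc\log(1+|\xi|^2)\big)^d$ on $\C^d$ is periodic and positive near the origin, so its integral is infinite. This contradicts Lemma~\ref{lem:compare}, applied to
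\begin{equation*}
v=\frac1{2m_0}\log\sum_{j=0}^d|f_j|^2,\qquad U=\{f_0\neq0\}.
\end{equation*}
Hence $c=0$, and the components $Z_j$ are single-valued holomorphic functions on $X$.

Near a generic point of a divisor in $\bar X\setminus X$, expand $Z_j$ in a Laurent series in a transversal coordinate. Since $\ed Z_j=\eta_j$ is rational, only finitely many negative powers occur. So $Z_j$ is meromorphic on $\bar X$ outside a set of codimension two. It is then meromorphic on $\bar X$, and thus rational. As an element of $\K$ it is the function $Z_j\circ G=z_j$.\qed
\end{prf}

\begin{prf}[of Theorem~\ref{thm:decay}]
Theorem~\ref{thm:main}(a) shows that (i) implies (ii).

Assume (ii). By Lemma~\ref{lem:coordinates} there are $g_0,\ldots,g_d\in\A_m$ with $z_j=g_j/g_0$. Put
\begin{equation*}
v=\frac1{2m}\log\sum_{j=0}^d|g_j|^2=\frac1m\log|g_0|+\frac1{2m}\log(1+|z|^2),
\end{equation*}
and let $\omega_{FS}=\frac12\ddc\log(1+|z|^2)$. By Lemma~\ref{lem:bounded} we can apply Lemma~\ref{lem:compare} to $(v+W)/2$, with $U=\{g_0\neq0\}$. This gives
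\begin{equation*}
\int_{\C^d}\big(\ddc W+m^{-1}\omega_{FS}\big)^d\leq2^dd!\,\F .
\end{equation*}
All terms in the binomial expansion are non-negative. In particular $\ddc W\wedge\omega_{FS}^{d-1}$ has finite integral. By Stokes' theorem,
\begin{equation*}
\int_{|z|<R}\ddc W\wedge\omega_{FS}^{d-1}=c_d\,(1+R^2)^{1-d}\int_{|z|<R}(b_1+\cdots+b_d)\,\ed\lambda,
\end{equation*}
with $c_d>0$. Since $|B|$ is comparable to $b_1+\cdots+b_d$, (iii) follows.

By a theorem of Lelong~\cite{le}, a closed positive $(1,1)$-current in $\C^d$ whose mass in the ball of radius $R$ is $O(R^{2d-2})$ has a psh potential bounded above by $C\log(2+|z|)$. This potential differs from $W$ by a pluriharmonic function. So (iii) implies (iv).

Finally, assume (iv). Every $f\in\A_t$ is then square integrable with the weight $(2+|z|)^{-2Ct}$, and so it is a polynomial of degree less than $Ct$. Together with Lemma~\ref{lem:functions} this gives (i) and the last statement of the Theorem.\qed
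\end{prf}

\section{Examples}\label{sec:ex}

Let $\phi=br^2/2$, and let $\Phi>\phi$ be arbitrarily close to $\phi$. Choose a smooth function $\varrho(s)$, convex and increasing in $\log s$, which equals $bs^2/4$ for $s\leq r$ and $\Phi\log s+\mathrm{const}$ for large $s$.

First, let $W=\varrho(|z|)$. The field is bounded, carries the flux $\phi$ on a ball, and has $\F=\Phi^d/d!$. The space $\A_t$ consists of the polynomials of degree less than $t\Phi-d$. Thus $\Delta=\Phi\Sigma$, and equality holds in~\eqref{eq:lower} for all $t$. There are no zero modes for $t\leq d/\Phi$, so the constant $d$ in Theorem~\ref{thm:main}(a) is sharp. The example also shows that the remainder $O(t^{d-1})$ cannot be improved.

Next, let $d\geq2$ and $W=b|z_1|^2/4+\varrho(|z'|)$, where $z'=(z_2,\ldots,z_d)$. The field is bounded, carries the flux $\phi$ on a ball, and has $\F=\infty$. By Fubini's theorem there are no zero modes for $t\leq(d-1)/\Phi$. So the threshold in Theorem~\ref{thm:main}(b) is sharp. The example in~\cite{bly} with infinite flux and no zero modes is of this kind.

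Finally, the results on bounded fields fail without boundedness. For $d=2$ and $W=|z_1^3+z_2^3|^2$ we have $\F=0$, but there are infinitely many zero modes, see~\cite{bly}. The potential
\begin{equation*}
W=\tfrac12\log\big(1+|z_1|^2+|z_2+e^{z_1}|^2\big)
\end{equation*}
is obtained from a radial one by a volume-preserving automorphism of $\C^2$, so (i) and (ii) of Theorem~\ref{thm:decay} hold. However, for large $t$ the function $z_2+e^{z_1}$ is a quotient of two zero modes. It is not rational, so (iv) fails.

\end{document}
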